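# Every dependent theory has limit models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a complete dependent (NIP) theory and let $\lambda=\lambda^{<\lambda}>|T|$. We prove that $T$ has an invariantly medium $(\lambda,\kappa)$-limit model for every regular $\kappa\le\lambda$. Shelah proved this for dense linear orders and conjectured it for all dependent theories. We deduce it from the uniqueness of generic chains of models of every length at most $\lambda$. The same argument proves the generic pair theorem, and bounds by $\lambda$ the number of types over the saturated model up to conjugacy, without the earlier restriction to cardinals above $\beth_\omega$.

## 1. Introduction

We use the definition of limit model under which the main existence theorem of [Sh877] is proved (Claim 0.11(d)′ and Remark 1.2 there). A model $M\models T$ of cardinality $\lambda$ is an *invariantly medium $(\lambda,\kappa)$-limit model* if there is an isomorphism-closed class $\mathbf F$ of continuous elementary chains $(N_i)_{i\le\alpha}$, $\alpha\le\kappa$, of models of cardinality $\lambda$, with the following properties.

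* Every one-term chain is in $\mathbf F$.
* If $(N_i)_{i\le\alpha}\in\mathbf F$, $\alpha<\kappa$, and $N'\succ N_\alpha$ has cardinality $\lambda$, then the chain can be continued in $\mathbf F$ by some $N_{\alpha+1}\succ N'$.
* For limit $\alpha$, a continuous chain $(N_i)_{i\le\alpha}$ is in $\mathbf F$ exactly when all $(N_i)_{i\le\beta}$, $\beta<\alpha$, are.
* If $(N_i)_{i\le\kappa}\in\mathbf F$, then $N_\kappa\cong M$.

### Previous results

Shelah proved existence theorems for limit models of stable theories in [Sh868]. In [Sh877, Theorem 1.1] he proved that dense linear order has an invariantly medium $(\lambda,\kappa)$-limit model when $\lambda=\lambda^{<\lambda}>\kappa=\operatorname{cf}\kappa$. He proved non-existence for independent theories in [Sh877, Theorem 2.9] and, for inaccessible $\lambda$, in [Sh906].

He conjectured existence for every dependent theory [Sh877, Conjecture 0.1]. The club form of this statement is the *Unique Limit Model Conjecture* [Sh950, Conjecture 1.59]. To my knowledge both forms have remained open.

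For general dependent theories, what was known is the analogue for chains of length two, the *generic pair conjecture* [Sh877, Conjecture 0.2]. Shelah proved its structure side for measurable $\lambda$ in [Sh900], and for $\lambda=\lambda^{<\lambda}>|T|^++\beth_\omega^+$ in [Sh950, Theorem 7.3]. Kaplan, Lavi and Shelah [KLS] extended the measurable case to finite diagrams. For sufficiently large $\lambda$, [Sh950] also shows that there are at most $\lambda$ types up to conjugacy over the saturated model of cardinality $\lambda$. It gives finer bounds as well, which we do not address.

### New results

**Main Theorem.** *Let $T$ be a complete dependent theory with infinite models, and let $\lambda=\lambda^{<\lambda}>|T|$.*

1. *For every regular $\kappa\le\lambda$, $T$ has an invariantly medium $(\lambda,\kappa)$-limit model.*
2. *Suppose $2^\lambda=\lambda^+$. Let $(N_\alpha)_{\alpha<\lambda^+}$ be a continuous elementary chain of models of cardinality $\lambda$ whose union $N$ is saturated of cardinality $\lambda^+$. There is a club $C\subseteq\lambda^+$ with the following properties.*
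   * *(a) If $\gamma\le\lambda$ and $(\alpha_i)_{i<\gamma}$, $(\beta_i)_{i<\gamma}$ are increasing sequences of members of $C$ of cofinality $\lambda$, then some automorphism of $N$ maps $N_{\alpha_i}$ onto $N_{\beta_i}$ for all $i<\gamma$.*
   * *(b) For $\delta\in C$, the isomorphism type of $N_\delta$ depends only on $\operatorname{cf}\delta$.*
3. *Over the saturated model of cardinality $\lambda$ there are, up to conjugacy, at most $\lambda$ types in fewer than $\lambda$ variables.*

Part 1 proves Conjecture 0.1 of [Sh877], and 2(b) proves the Unique Limit Model Conjecture. Part 2(a) extends the generic pair theorem from length two to every length at most $\lambda$. Part 3 and the case $\gamma=2$ of 2(a) are new for small $\lambda$, for instance for countable $T$ and $\lambda=\aleph_1$ under GCH.

Theorem 2.9 of [Sh877] says that an independent theory has no medium $(\lambda,\kappa)$-limit model if $|T|\le\lambda=\lambda^\kappa=2^\mu>\kappa=\operatorname{cf}\kappa$. Combining it with part 1 gives a characterization of dependence.

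**Corollary.** *Let $\lambda=\mu^+=2^\mu>|T|$ and let $\kappa<\lambda$ be regular. A complete theory $T$ with infinite models is dependent if and only if it has an invariantly medium $(\lambda,\kappa)$-limit model.*

### Method

We run a back-and-forth argument whose conditions match externally definable relations as well as elements. Section 3 proves two approximation lemmas for such relations. The first adapts Shelah's idea of extracting a maximal finitely satisfiable part of a type [Sh900], combining it with the honest definitions of Chernikov and Simon. The second uses a splitting argument related to the partition theorems of [Sh950, §4] and [BBKS]. The general plan of using a class of conditions that is closed under unions and has few isomorphism types follows [Sh900] and [KLS]. No result of those four papers is used in the proof.

## 2. Conventions and standard facts

Fix $T$ and $\lambda$ as in the Main Theorem, and let $L$ be the language. Note that $\lambda$ is regular. *Small* means of cardinality less than $\lambda$.

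We work in a $\lambda^+$-saturated, strongly $\lambda^+$-homogeneous $\mathfrak C\models T$. Unless stated otherwise, a *model* is an elementary submodel of $\mathfrak C$ of cardinality $\lambda$. Global types are types over $\mathfrak C$. For an ultrafilter $U$, "for $U$-most $i$" means that the set of such $i$ belongs to $U$.

Relations have positive finite arity, and we add dummy variables when convenient. For a relation $Y(y,u)$ on a model $M$, write $Y(M,e)=\{b:(b,e)\in Y\}$. A relation on $M$ is *external* if it has the form
$$\varphi(M,d)=\{b\in M^{|y|}:\mathfrak C\models\varphi(b,d)\}.$$
It is *external over $D$* if $d$ can be chosen in $D$. A family of external relations is *uniform* if one formula $\varphi$ serves for all its members.

An *operation* on relations on $M$ is given by a parameter-free first-order formula in $L$ with finitely many additional predicates, evaluated in $M$. The *$U$-limit* of a family $(X_i)$ is $\{b:b\in X_i\text{ for }U\text{-most }i\}$.

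A relation $X$ on $M$ is *$\theta$-honest*, where $\theta(y,z)\in L$, if for every finite $F\subseteq X$ there is $e\in M$ with $F\subseteq\theta(M,e)\subseteq X$.

We use three standard facts about dependent theories.

**Fact 2.1** ([CS, Theorem 11]). *For every $\varphi$ there is $\theta$ such that every relation $\varphi(M,d)$ is $\theta$-honest.*

Conversely, by compactness a $\theta$-honest relation has the form $\theta(M,d)$. A projection of a $\theta$-honest relation is honest for the corresponding projection of $\theta$. Hence an operation applied to uniform families gives a uniform family. In particular, external relations are closed under operations, which is a theorem of Shelah. By saturation, an ultrafilter limit of a uniform family is external.

**Fact 2.2** ([Si, Chapter 2]). *Let $P\prec\mathfrak C$ with $|P|\le\lambda$. A global $P$-invariant type is determined, among such types, by the type over $P$ of its Morley sequence of length $\omega$ over $P$.*

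**Fact 2.3** ([CK]; [Si, Chapter 5]). *Over a model $P$, forking equals dividing, and global non-forking types are $P$-invariant. Thus a partial type that is closed under conjunction and contains no formula dividing over $P$ extends to a global $P$-invariant type.*

## 3. Approximating external relations

### Interpolation

Let $X\subseteq M^{|y|}$ be external and let $\theta(y,z)\in L$. By Fact 2.1, choose $\varphi(y,x)$ such that the complement of $X$ is $\neg\varphi$-honest. Put
$$\iota(x,z):=\forall y\,(\theta(y,z)\to\varphi(y,x)).$$

Suppose that for each $t<m<\omega$ we have a family $\mathcal Z^t=(Z^t_i)_{i\in I_t}$ of $\theta$-honest subsets of $X$ and an ultrafilter $V_t$ on $I_t$. We define when a formula $\rho(x)\in L(M)$ is *$t$-rich*, for $t\le m$. It is $0$-rich if it is consistent. It is $(t+1)$-rich if, for $V_t$-most $i$, both of the following hold:

* (a) $\rho(x)\wedge\neg\varphi(b,x)$ is $t$-rich for some $b\in Z^t_i$;
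* (b) $\rho(x)\wedge\iota(x,e)$ is $t$-rich for every $e\in M$ with $\theta(M,e)\subseteq Z^t_i$.

A consequence of a $t$-rich formula is $t$-rich. Put
$$Y_\rho=\{b\in M^{|y|}:\rho(x)\wedge\neg\varphi(b,x)\text{ is not }m\text{-rich}\}.$$

Treating the parameters $e$ of $\rho$ as variables, we get $Y_\rho=Y(M,e)$, where $Y$ is built from the $Z^t_i$ by operations and $V_t$-limits. At most $|T|$ relations $Y$ arise in this way. They are external by the remarks after Fact 2.1.

**Lemma 3.1.** *Let $\mathfrak F$ be any collection of families of $\theta$-honest subsets of $X$. One can choose $m$, families $\mathcal Z^t\in\mathfrak F$ and ultrafilters $V_t$ $(t<m)$ so that for every $\mathcal Z\in\mathfrak F$ there is $\rho$ with*
$$\bigcup\mathcal Z\subseteq Y_\rho\subseteq X.$$

*Proof.* We first show, by induction on $t$, that for any finitely many $t$-rich formulas there are $e_0,\dots,e_{t-1}$ such that each of these formulas is consistent with each of the $2^t$ truth assignments to the formulas $\iota(x,e_j)$, $j<t$.

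Given finitely many $(t+1)$-rich formulas $\rho$, choose one $i$ for which all of them satisfy (a) and (b). Let $b_\rho$ witness (a). By honesty choose $e_t$ such that $\theta(M,e_t)\subseteq Z^t_i$ contains all the $b_\rho$. Then all the formulas $\rho\wedge\iota(x,e_t)$ and $\rho\wedge\neg\iota(x,e_t)$ are $t$-rich, and the induction hypothesis applies to them.

Since $\iota$ is dependent, there is therefore a finite bound, independent of the families and ultrafilters, on those $m$ for which an $m$-rich formula exists.

Let $\pi$ be the set of finite conjunctions of formulas $\neg\varphi(b,x)$ with $b\in M^{|y|}\setminus X$ and formulas $\iota(x,e)$ with $\theta(M,e)\subseteq X$. By the choice of $\varphi$, every member of $\pi$ is consistent. Choose $m$ maximal such that, for some $\mathcal Z^t\in\mathfrak F$ and $V_t$ $(t<m)$, every member of $\pi$ is $m$-rich.

If $\rho\in\pi$ and $b\notin X$, then $\rho\wedge\neg\varphi(b,x)\in\pi$. Hence $Y_\rho\subseteq X$. Also $Y_\rho\cup Y_{\rho'}\subseteq Y_{\rho\wedge\rho'}$.

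Suppose that the union of some $(Z_i)_{i\in I}\in\mathfrak F$ lies in no $Y_\rho$ with $\rho\in\pi$. Then the sets $\{i:Z_i\not\subseteq Y_\rho\}$, $\rho\in\pi$, have the finite intersection property. Let $V_m$ be an ultrafilter containing them, and let $\mathcal Z^m=(Z_i)_{i\in I}$. Every $\rho\in\pi$ is now $(m+1)$-rich: (a) holds by the choice of $V_m$, and (b) holds because the formulas in question belong to $\pi$. This contradicts maximality. ∎

### Covers

A *cover* of an external relation $X(y)$ on $M$ is a triple $(B,U,E)$, where $B$ is a small set of $|w|$-tuples from $M$, $U$ is an ultrafilter on $B$, and $E(y,w)$ is an external relation on $M$, such that:

* **(C1)** If $b\in X$, then $(b,w)\in E$ for $U$-most $w$.
* **(C2)** Every small subset of $E$ is contained in an $M$-definable relation $E^*$ with the following property: if $b\in M^{|y|}$ and $(b,w)\in E^*$ for $U$-most $w$, then $b\in X$.

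Covers will allow us to guarantee membership in $X$ by a small set of formulas over $M$.

**Lemma 3.2.** *Every external relation has a cover.*

*Proof.* Let $J$ be the set of small subsets of $X$. Apply Lemma 3.1, with $\theta$ the formula $y=z$, to the families $(\{a\})_{a\in A}$, $A\in J$. Let $A_0,\dots,A_{m-1}$ index the chosen families.

Here $\iota(x,a)$ is equivalent to $\varphi(a,x)$. So $\rho$ is $m$-rich exactly when, for $V_{m-1}$-most $a_{m-1}$, …, for $V_0$-most $a_0$, it is consistent with every truth assignment to the formulas $\varphi(a_t,x)$. Let $U$ be the corresponding iterated product ultrafilter on $B=\prod_{t<m}A_t$. Then for every $A\in J$ there are $\chi\in L$ and $e_A\in M$ with
$$A\subseteq\{b:\chi(b,w,e_A)\text{ for }U\text{-most }w\}\subseteq X.\tag{1}$$
A single $\chi$ works for all $A$. Otherwise, choose a counterexample for each $\chi$ and consider their union, which is small because $|T|<\lambda$.

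Equip $J$ with the $\lambda$-complete filter generated by the cones $\{A:A\supseteq A'\}$, $A'\in J$. The words *null* and *positive* refer to this filter. For a tuple $u=(b,w)$ from $M$, put
$$J_u=\{A\in J:\chi(u,e_A)\}.$$
A positive set $S$ *accepts* $u$ if $S\setminus J_u$ is null, and *rejects* $u$ if $S\cap J_u$ is null. In either case it *decides* $u$.

Every positive $S$ has a finite family $\mathcal D(S)$ of positive subsets such that each $u$ is decided by some member of $\mathcal D(S)$. To see this, take a longest sequence $u_1,\dots,u_n$ such that all $2^n$ Boolean cells of $J_{u_1},\dots,J_{u_n}$ have positive intersection with $S$. Such a sequence exists because $\chi$ is dependent. By maximality, these intersections form the required family.

For $S\in\mathcal D(J)$ and $S'\in\mathcal D(S)$, choose an ultrafilter $V_{S'}$ extending the cone filter and containing $S'$. Define
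$$E=\bigcup_{S\in\mathcal D(J)}\ \bigcap_{S'\in\mathcal D(S)}\{u:J_u\in V_{S'}\}.$$
This is a finite Boolean combination of limits of a uniform family, so it is external.

*Proof of (C1).* Let $b\in X$. Since $\mathcal D(J)$ is finite, some $S\in\mathcal D(J)$ either accepts $(b,w)$ for $U$-most $w$ or rejects $(b,w)$ for $U$-most $w$. In the second case, since $B$ is small, $\lambda$-completeness gives $A\in S$ such that $b\in A$ and $\neg\chi(b,w,e_A)$ for $U$-most $w$. This contradicts (1). So the first case holds, and every tuple accepted by $S$ belongs to $E$.

*Proof of (C2).* Let $F\subseteq E$ be small. If $u\in E$ is witnessed by $S$, then some $S'\in\mathcal D(S)$ decides $u$. It must accept $u$, because $J_u\in V_{S'}$. For each of the finitely many sets $S'$, use $\lambda$-completeness to choose $A(S')\in S'$ that lies in $J_u$ for every $u\in F$ accepted by $S'$. Then
$$E^*(y,w):=\bigvee_{S'}\chi(y,w,e_{A(S')})$$
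contains $F$. If $E^*(b,w)$ holds for $U$-most $w$, then one disjunct holds for $U$-most $w$, and $b\in X$ by (1). ∎

## 4. Generic chains

Let $(M_k)_{k<\gamma}$, $\gamma\le\lambda$, be an increasing chain of models. We do not assume continuity. For $k\le\gamma$ put
$$P_k=\bigcup_{j<k}M_j,\qquad G_k=\{f\in\operatorname{Aut}(\mathfrak C):f(M_j)=M_j\text{ for all }j<k\}.$$

**Definition 4.1.** The chain is *generic* if for every $k<\gamma$, every small $A\subseteq M_k$ and every small tuple $d$ from $\mathfrak C$, some $f\in G_k$ fixes $A$ pointwise and sends $d$ into $M_k$.

We first prove that generic chains are unique. Their existence is deduced in Section 7.

For the rest of this section fix a generic chain and $k<\gamma$, and write $M=M_k$ and $P=P_k$. For a global type $q(x)$, write $\varphi(M,q)=\{b\in M^{|y|}:\varphi(b,x)\in q\}$.

**Lemma 4.2.**

1. *Let $b$ be a small tuple from $M$, let $A\subseteq M$ be small, and let $\Sigma$ be a small set of formulas over $M$. If $\operatorname{tp}(b/PA)\cup\Sigma$ is consistent, it is realized in $M$.*
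2. *Small tuples from $M$ with the same type over $P$ are conjugate under $\operatorname{Aut}(M/P)$.*
3. *If $k>0$, every $\operatorname{Aut}(M/P)$-invariant external relation on $M$ has the form $\varphi(M,q)$ for a global $P$-invariant type $q$.*

*Proof.* (1) Take a realization in $\mathfrak C$. Move it into $M$ by some $f\in G_k$ fixing $b$, $A$ and the parameters of $\Sigma$. Since $f(P)=P$ and $f(b)=b$, the image is again a realization.

(2) Suppose $a\equiv_Pa'$ are small tuples from $M$, and let $b\in M$. Choose $d$ with $ab\equiv_Pa'd$. Move $d$ into $M$ by some $f\in G_k$ fixing $a,a',b$. Then $ab\equiv_Pa'f(d)$. Now use back-and-forth of length $\lambda$.

(3) Let the relation be $\varphi(M,d)$. Let $\psi(x,b)$ be a finite conjunction of instances of $\varphi$ and $\neg\varphi$ over $M$ that $d$ satisfies. If it divides over $P$, there are $b_n\equiv_Pb$ such that $\{\psi(x,b_n):n<\omega\}$ is inconsistent. Using a member of $G_k$ that fixes $b$, we may assume that all $b_n$ lie in $M$. By (2) and invariance, $d$ satisfies every $\psi(x,b_n)$, a contradiction. Now apply Fact 2.3. ∎

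For $\delta(y,z)\in L(M)$ and an ultrafilter $s$ on $P^{|z|}$, put
$$D_{\delta,s}=\{b\in M^{|y|}:\delta(b,c)\text{ for }s\text{-most }c\}.$$
When $k=0$, the tuple $z$ is always taken to be empty.

Let $X,Z\subseteq M^{|y|}$. Given a relation $Y$ and a tuple $e$ from $M$, we say that $(Y,e)$ *separates* $(X,Z,\delta)$ if $Y(M,e)\cap X=\emptyset$ and, for every $s$,
$$D_{\delta,s}\cap Z\cap X=\emptyset\quad\Longrightarrow\quad D_{\delta,s}\cap Z\subseteq Y(M,e).$$

Let $k<l\le\gamma$. A set $\mathcal B$ of external relations on $M$ is an *$l$-base* for $X$ if, for every $Z\subseteq M^{|y|}$ external over $P_l$ and every $\delta\in L(M)$, some $(Y,e)$ with $Y\in\mathcal B$ separates $(X,Z,\delta)$. This notion refers only to the models $M_j$ with $j<l$.

Let $\mathcal C^l_k$ be the class of relations on $M$ obtained by an operation from finitely many, possibly zero, *constituents* of the following two kinds:

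* relations external over some $M_{l'}$ with $k<l'<l$;
* if $k>0$, relations $\varphi(M,q)$ with $q$ a global $P$-invariant type.

All members of $\mathcal C^l_k$ are external.

**Lemma 4.3.** *Every external relation $X$ on $M$ has an $l$-base $\mathcal B\subseteq\mathcal C^l_k$ with $|\mathcal B|\le|T|$.*

*Proof.* Let $\mathcal W$ consist of the sets $R(M,e)\subseteq M^{|y|}\setminus X$ with $R\in\mathcal C^l_k$ and $e\in M$. For each $\theta$, apply Lemma 3.1 to the complement of $X$ and the one-member families $(W)$, where $W\in\mathcal W$ is $\theta$-honest. Limits over one-member families are trivial, so the resulting relations $Y$ belong to $\mathcal C^l_k$. Collect them, for all $\theta$, into a set $\mathcal B$. Then $|\mathcal B|\le|T|$, and every $W\in\mathcal W$ lies in some $Y(M,e)$ that is disjoint from $X$, with $Y\in\mathcal B$.

Now let $Z$ and $\delta(y,z)=\delta_0(y,a,z)$ be given, where $\delta_0\in L$ and $a\in M$. Let $I$ be the set of $s$ such that $D_{\delta,s}\cap Z\cap X=\emptyset$. It suffices to find $W\in\mathcal W$ containing $D_{\delta,s}\cap Z$ for all $s\in I$.

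If $I$ is empty, take $W=\emptyset$. If $I$ is nonempty and $k=0$, take $W=\delta(M)\cap Z$.

Otherwise apply Lemma 3.1 to the complement of $Z\cap X$ and the single family $(D_{\delta,s})_{s\in I}$. This family is uniform, so one $\theta$ serves for all its members. We obtain a set that contains all these $D_{\delta,s}$ and is disjoint from $Z\cap X$. Treating $a$ also as a variable, write this set as $Q(M,a,e)$. The relation $Q$ is built by operations and limits from the uniform family
$$\{(b,a'):\delta_0(b,a',c)\text{ for }s\text{-most }c\},\qquad s\in I.$$
Each member of this family is $\operatorname{Aut}(M/P)$-invariant. Hence $Q$ is external and invariant, and $Q\in\mathcal C^l_k$ by Lemma 4.2(3). Take $W=Q(M,a,e)\cap Z$. ∎

## 5. Matchings

Fix generic chains $(M_k)_{k<\gamma}$ and $(M'_k)_{k<\gamma}$. Primed symbols refer to the second chain.

A *matching* consists of the following data, of small total size, subject to (M1)–(M7) below:

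* partial elementary maps $h_k$ from $M_k$ to $M'_k$, for $k<\gamma$;
* sets $\mathcal B^l_k\subseteq\mathcal R^l_k$ of pairs $(X,X')$ of external relations of equal arity on $M_k$ and $M'_k$, for $k<l\le\gamma$.

The pairs in $\mathcal R^l_k$ are said to have *level* $k$ and *tier* $l$. The level says on which model a relation lives, and the tier says where its parameters lie. The same pair may occur in several tiers.

**(M1)** Each $\mathcal R^l_k$ is closed under operations with at least one argument, applied simultaneously to both coordinates. The map $h_k$ *preserves* each of its pairs: $a\in X\iff h_k(a)\in X'$ for all tuples $a$ from $\operatorname{dom}h_k$.

**(M2)** If $j<k$, $\psi\in L$, and $a$ is a nonempty finite tuple from $\operatorname{dom}h_k$, then
$$(\psi(M_j,a),\psi(M'_j,h_k(a)))\in\mathcal R^k_j.$$

**(M3)** If $(X,X')\in\mathcal R^l_k$ and $l<\gamma$, then $X$ is external over $M_l$ and $X'$ is external over $M'_l$.

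**(M4)** For each $(X,X')\in\mathcal R^l_k$ there are $(E,E')\in\mathcal R^l_k$, a set $B$ of tuples from $\operatorname{dom}h_k$, and an ultrafilter $U$ on $B$, such that $(B,U,E)$ is a cover of $X$ and $(h_kB,h_kU,E')$ is a cover of $X'$.

**(M5)** For each $(X,X')\in\mathcal R^l_k$, the first coordinates of $\mathcal B^l_k$ form an $l$-base for $X$, and the second coordinates form an $l$-base for $X'$.

**(M6)** Each pair in $\mathcal B^l_k$ is obtained by applying one operation to finitely many, possibly zero, constituent pairs. Each constituent pair either belongs to $\mathcal R^{l'}_k$ for some $l'<l$, or is *coded*. A coded pair occurs only for $k>0$ and has the form $(\varphi(M_k,q),\varphi(M'_k,q'))$. Here $q,q'$ are global types invariant over $P_k,P'_k$ respectively, and they have Morley sequences $I,I'$ over these sets such that
$$(\psi(M_j,I),\psi(M'_j,I'))\in\mathcal R^l_j\qquad\text{for all }j<k\text{ and }\psi\in L.$$

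**(M7)** For each $k$, either $\operatorname{dom}h_k$ is left closed or $\operatorname{ran}h_k$ is right closed.

Here $A\subseteq M_k$ is *left closed* if the following holds for every $l$. Let $X$ be a first coordinate of $\mathcal R^l_k$. Let $Z$ be a finite intersection of first coordinates of $\bigcup_{l'<l}\mathcal R^{l'}_k$ of the same arity as $X$, where the empty intersection is the full relation. Let $\delta\in L(A)$. Then $(X,Z,\delta)$ is separated by some $(Y,e)$ with $Y$ a first coordinate of $\mathcal B^l_k$ and $e\in A$. *Right closed* subsets of $M'_k$ are defined in the same way using second coordinates.

We record three immediate properties.

* The definition is symmetric in the two chains, and the empty data form a matching.
* By (M3) and (M5), every small subset of $M_k$ lies in a small left closed set. The same holds on the right.
* The union of an increasing sequence of fewer than $\lambda$ matchings is a matching. For (M7), at each level one of the two alternatives holds cofinally often, and it then holds in the union.

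An isomorphism $g:P_k\to P'_k$ *realizes the matching below $k$* if, for every $j<k$, it maps $M_j$ onto $M'_j$, extends $h_j$, and maps $X$ onto $X'$ for every pair $(X,X')$ of level $j$. For $k=0$ we mean the empty map. By (M2),
$$\text{if }k<\gamma\text{ and }g\text{ realizes the matching below }k,\text{ then }g\cup h_k\text{ is elementary.}\tag{2}$$

A *system* is a matching of a chain with itself in which each $h_j$ is the identity on a set $A_j$, every pair has the form $(X,X)$, and (M6) is witnessed with $q=q'$ and $I=I'$. We identify $(X,X)$ with $X$. A system is *$k$-bounded* if $A_j=\emptyset$ for $j>k$ and it has no relations of tier greater than $k$.

**Lemma 5.1.** *Let $k\le\gamma$ and $k<\lambda$. A $k$-bounded system can be extended to a $k$-bounded system containing any prescribed small collection of*

* *elements of $M_j$, to be placed in $A_j$, for $j\le k$ with $j<\gamma$; and*
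* *external relations, with assigned levels and tiers $j<l\le k$, that satisfy (M3).*

*Proof.* Consider a relation $X$ of level $j$ and tier $l$. By Lemmas 3.2 and 4.3, choose a cover $(B,U,E)$ and a small $l$-base contained in $\mathcal C^l_j$. Choose constituents for the members of the base, and Morley sequences over $P_j$ for the invariant types involved.

If $l<\gamma$, apply to all these choices a member of $G_l$ that fixes parameters for $X$ in $M_l$ and moves into $M_l$ the Morley sequences, parameters for $E$, and parameters for the members of the base. This automorphism preserves $X$ and each $M_i$ with $i<l$. So the images are again witnesses of the same kind for $X$, and they are compatible with (M3).

Now make the following additions:

* add the entries of $B$ to $A_j$, and add $E$ to $\mathcal R^l_j$;
* add the base to $\mathcal B^l_j$ and $\mathcal R^l_j$;
* add each constituent of the first kind, external over $M_{l'}$, to $\mathcal R^{l'}_j$;
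* for each chosen Morley sequence $I$, add all $\psi(M_i,I)$ to $\mathcal R^l_i$, for $i<j$.

Do this for every relation present. Then add the relations required by (M1) and (M2). Also add the parameters required by (M7) for the relations whose bases are already present. Repeat $\omega$ times. The data remain small and $k$-bounded, and every requirement is met at some stage. ∎

**Lemma 5.2.** *Let $\mathfrak m$ be a matching, $k<\gamma$ and $b\in M_k$. Assume one of the following:*

1. *$\mathfrak m$ is realized below $k+1$;*
2. *$\mathfrak m$ is realized below $k$ and has no pairs of level $k$.*

*Then $\mathfrak m$ extends to a matching with $b\in\operatorname{dom}h_k$ and with no new pairs of level $\ge k$. Symmetrically, any element of $M'_k$ can be added to $\operatorname{ran}h_k$.*

*Proof.* Apply Lemma 5.1 $\omega$ times to obtain a $k$-bounded system $\mathfrak s$ on the first chain with the following properties.

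* (i) We have $b\in A_k$ and $\operatorname{dom}h_j\subseteq A_j$ for $j\le k$. The first coordinate of each pair of $\mathfrak m$ of tier $\le k$ belongs to $\mathfrak s$, with the same level and tier.
* (ii) All relations of $\mathfrak s$ are external over $A_k$.
* (iii) Each $A_j$, $j\le k$, meets the left closure requirements for the relations $X$ of $\mathfrak m$ of level $j$ and tier $l>k$, even when $Z$ is formed from lower-tier relations of both $\mathfrak m$ and $\mathfrak s$.

Property (iii) can be arranged by (M5) for $\mathfrak m$, since every such $Z$ is external over $P_l$.

We claim that there is $g\in\operatorname{Aut}(\mathfrak C)$ such that:

* (α) $g(M_j)=M'_j$ for $j<k$, and $g(A_k)\subseteq M'_k$;
* (β) $g$ extends $h_j$ for $j\le k$, and $gX=X'$ for every pair of $\mathfrak m$ of tier $\le k$;
* (γ) for $j\le k$, the map $g\restriction A_j$ preserves all pairs of $\mathfrak m$ of level $j$.

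In case 1, extend a realization below $k+1$ to an automorphism.

In case 2, by (2) there is an automorphism $g_0$ extending both $h_k$ and a realization below $k$. By genericity choose $f\in G'_k$ that sends $g_0(A_k)$ into $M'_k$ and fixes pointwise the following small subsets of $M'_k$: the sets $g_0(A_j)$ for $j<k$, the range of $h_k$, and parameters for the second coordinates of all pairs of $\mathfrak m$ of tier $\le k$. Then $g=fg_0$ satisfies (α) and (β). It satisfies (γ) because it agrees with $g_0$ on $A_j$ for $j<k$, and there are no pairs of level $k$.

By (α) and (ii), the maps $g\restriction A_j$ and the pairs $(X,gX)$, for $X$ in $\mathfrak s$, form a matching. Indeed, covers, bases and coded pairs of tier $\le k$ refer only to the models with index below $k$.

Take the union of this matching with $\mathfrak m$. By (i) and (β), its pairs of tier $\le k$ are exactly the pairs $(X,gX)$. Its pairs of tier $>k$ are those of $\mathfrak m$. So (M1) follows from (γ), and (M2)–(M6) are inherited. At levels $j\le k$ the domain $A_j$ is left closed, by (iii) and because $\mathfrak s$ is a system. Nothing has changed at levels above $k$. Hence (M7) holds as well. ∎

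## 6. Every matching is realized

The central step corrects an isomorphism of $M_k$ without changing it on $P_k$.

**Lemma 6.1.** *Let $\mathfrak m$ be a matching and $k<\gamma$. Suppose there is an isomorphism $\sigma:M_k\to M'_k$ whose restriction $g$ to $P_k$ realizes $\mathfrak m$ below $k$. Then $\mathfrak m$ is realized below $k+1$.*

*Proof.* Write $M,M',P,P'$ for $M_k,M'_k,P_k,P'_k$. Let $\mathcal K$ be the set of isomorphisms $M\to M'$ extending $g$. We begin with two observations.

* **(K1)** If $h$ is a small partial map from $M$ to $M'$ and $g\cup h$ is elementary, then $h$ extends to a member of $\mathcal K$. This follows by applying Lemma 4.2(2) to $\sigma^{-1}h$.
* **(K2)** Every $\tau\in\mathcal K$ maps the first coordinate of each coded pair of level $k$ onto the second. To see this, extend $\tau$ to an automorphism of $\mathfrak C$. Since $g$ realizes $\mathfrak m$ below $k$, (M6) gives $\tau(I)\equiv_{P'}I'$. Hence $\tau(q)=q'$ by Fact 2.2.

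For $m\le\gamma+1$, consider only the pairs of level $k$ and tier less than $m$. Call a small partial map $h\supseteq h_k$ from $M$ to $M'$ *$m$-good* if $g\cup h$ is elementary, $h$ preserves these pairs, and, with respect to these pairs, its domain is left closed or its range is right closed. We prove the following by induction on $m$.

> $(*)_m$ Every $m$-good map extends to some $\tau\in\mathcal K$ such that $\tau X=X'$ for all pairs of level $k$ and tier less than $m$.

The lemma follows by applying $(*)_{\gamma+1}$ to $h_k$.

Assume $(*)_l$ for all $l<m$. From now on, "pair" and "closed" refer to level $k$ and tiers less than $m$.

**Forth step.** *If $h$ is $m$-good with right closed range, and $A\supseteq\operatorname{dom}h$ is small and left closed, then $h$ extends to an $m$-good map with domain $A$.*

The resulting map has left closed domain. So the symmetric back step applies to it and again produces a right closed range. We can therefore alternate the two steps $\lambda$ times, taking unions at limits and exhausting $M$ and $M'$. This proves $(*)_m$, so it remains to prove the forth step.

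Let $b$ enumerate $A$, with corresponding variables $y$. Put
$$r(y)=(g\cup h)\bigl(\operatorname{tp}(b/P\cup\operatorname{dom}h)\bigr).$$
By (K1), $r$ is realized in $M'$.

A *requirement* is a pair $(X,X')$ together with a finite tuple $u$ of indices such that $b_u\in X$. For a finite set $F$ of requirements, let $X_F$ be the set of $t\in M^{|y|}$ such that $t_u\in X$ for every requirement in $F$. Define $X'_F\subseteq (M')^{|y|}$ likewise, using second coordinates. Note that $b\in X_F$.

**Claim.** *For each finite $F$ there is a small $W_F\subseteq X'_F$ in which every formula of $r$ has a solution.*

*Proof of the claim.* This is clear for $F=\emptyset$. Suppose it fails for some nonempty $F$. For each small $W\subseteq X'_F$ choose
$$\delta_W(y,c_W)\in\operatorname{tp}(b/P\cup\operatorname{dom}h),\qquad \delta_W(y,z)\in L(\operatorname{dom}h),\quad c_W\in P,$$
whose image under $g\cup h$ has no solution in $W$.

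There are fewer than $\lambda$ possibilities for $\delta_W$. So one formula $\delta$ occurs for a family of sets $W$ that is cofinal under inclusion. Take an ultrafilter on this family containing all cones, and let $s$ be its image under $W\mapsto c_W$. Put $D=D_{\delta,s}$, computed in $M$, and $D'=D_{h\delta,gs}$, computed in $M'$. Then
$$b\in D\cap X_F,\qquad D'\cap X'_F=\emptyset.\tag{3}$$
The second statement holds because each member of $X'_F$ lies in most $W$. Moreover, every $\tau\in\mathcal K$ extending $h$ maps $D$ onto $D'$.

Only finitely many variables occur in $\delta$ and $F$, and we now regard all these sets as relations in those variables. Let $l<m$ be the largest tier occurring in $F$. By (M1) we can write
$$X_F=X\cap Z,\qquad X'_F=X'\cap Z',$$
where $(X,X')\in\mathcal R^l_k$ and $(Z,Z')$ is a finite coordinatewise intersection of pairs of lower tiers.

The range of $h$ is right closed. So by (3) there are $(Y,Y')\in\mathcal B^l_k$ and $e\in\operatorname{dom}h$ such that
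$$D'\cap Z'\subseteq Y'(M',he),\qquad Y'(M',he)\cap X'=\emptyset.\tag{4}$$
We transfer the two statements in (4) to $M$ separately.

The map $h$ is $l$-good. By $(*)_l$ it extends to some $\tau\in\mathcal K$ that respects all pairs of tier less than $l$. In particular $\tau Z=Z'$. By (M6) and (K2), also $\tau Y=Y'$. Applying $\tau^{-1}$ to the first statement in (4) gives
$$D\cap Z\subseteq Y(M,e).$$

By (M1), the relations $\{v:Y(M,v)\cap X=\emptyset\}$ and $\{v:Y'(M',v)\cap X'=\emptyset\}$ form a pair in $\mathcal R^l_k$. The map $h$ preserves this pair, so the second statement in (4) gives
$$Y(M,e)\cap X=\emptyset.$$
Thus $D\cap Z\cap X=\emptyset$, contradicting (3). The claim is proved.

Let $W$ be the set of all entries of all members of all the sets $W_F$. It is a small subset of $M'$. For each pair $(X,X')$, take $B,U,E,E'$ as in (M4). Apply (C2) for the cover $(hB,hU,E')$ to the set of tuples from $W$ that lie in $E'$, obtaining an $M'$-definable relation $E^*$.

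Let $\Sigma(y)$ consist, for all pairs $(X,X')$, of the formulas
$$E^*(y_v)\qquad\text{with }v\text{ a finite tuple of indices such that }b_v\in E.$$
This is a small set of formulas over $M'$. A finite part of $\Sigma$ comes from a finite set $F$ of requirements of the form $((E,E'),v)$, and every member of $W_F$ satisfies that finite part. By the claim, $r\cup\Sigma$ is consistent. By Lemma 4.2(1), it is realized by some $b'$ in $M'$.

The map $b\mapsto b'$ extends $h$, and its union with $g$ is elementary. We check that it preserves each pair $(X,X')$.

Suppose $b_u\in X$. By (C1), $(b_u,w)\in E$ for $U$-most $w\in B$. Each such $w$ is a subtuple of $b$, and the corresponding subtuple of $b'$ is $h(w)$. Hence $\Sigma$ gives $(b'_u,h(w))\in E^*$ for $U$-most $w$. By (C2), $b'_u\in X'$. The converse follows by considering the complementary pair. This proves the forth step, and the lemma. ∎

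**Theorem 6.2.** *Every matching between generic chains of length $\gamma\le\lambda$ is realized below $\gamma$. In particular, any two generic chains of the same length are isomorphic as chains.*

*Proof.* We show by induction on $k\le\gamma$ that every matching is realized below $k$. The case $k=0$ is trivial.

*Successor step.* Assume the statement for $k<\gamma$, and let $\mathfrak m$ be a matching. Delete all pairs of level $\ge k$ and all maps $h_j$ with $j>k$. The result is a matching. By the induction hypothesis and Lemma 5.2(2), it begins an increasing continuous sequence of $\lambda$ matchings, without pairs of level $k$, whose maps at level $k$ exhaust $M_k$ and $M'_k$. The union of these maps is an isomorphism $\sigma:M_k\to M'_k$.

Each finite tuple $a$ from $P_k$ lies in the domain of the level $k$ map at some stage. Let $g$ realize that stage below $k$. Then $g$ also realizes $\mathfrak m$ below $k$, and $\sigma(a)=g(a)$ by (2). The same argument applies to $\sigma^{-1}$ and finite tuples from $P'_k$. It follows that $\sigma\restriction P_k$ realizes $\mathfrak m$ below $k$. By Lemma 6.1, $\mathfrak m$ is realized below $k+1$.

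*Limit step.* Let $k$ be a limit ordinal. By the induction hypothesis and Lemma 5.2(1), a given matching begins an increasing continuous sequence of $\lambda$ matchings whose maps exhaust $M_j$ and $M'_j$ for every $j<k$. Their unions are isomorphisms $\sigma_j:M_j\to M'_j$, and these respect the pairs of level $j$ by (M1). Applying (2) and the induction hypothesis at each stage shows that $\sigma_i\subseteq\sigma_j$ for $i<j<k$. So $\bigcup_{j<k}\sigma_j$ realizes the given matching below $k$.

For the last assertion, use the empty matching. ∎

## 7. Counting orbits, and the proof of the Main Theorem

**Proposition 7.1.** *Let $(M_k)_{k<\gamma}$ be generic, with $\gamma<\lambda$. For every small $A\subseteq\mathfrak C$, the pointwise stabilizer of $A$ in $G_\gamma$ has at most $\lambda$ orbits on small tuples.*

*Proof.* By adjoining an enumeration of $A$ to each tuple, we may assume that $A=\emptyset$.

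Given a small tuple $d$, use Lemma 5.1 to choose a system that contains all relations $\psi(M_j,d)$, $j<\gamma$, in tier $\gamma$. This is possible because (M3) places no restriction on that tier. Enumerate the relations of the system, with their levels and tiers, as $(X_\xi)_{\xi<\mu}$, where $\mu<\lambda$. Fix witnesses for (M4) and (M6). Record the following information:

* $\operatorname{tp}(d/\emptyset)$, the ordinal $\mu$, and the sets $A_j$;
* for each $\xi$, its arity, its level $j$, its tier $l$, whether it lies in $\mathcal B^l_j$, and the restriction of $X_\xi$ to $A_j$;
* the index of each $\psi(M_j,d)$, of each relation required by (M2), and of the result of each operation in (M1);
* for each chosen cover $(B,U,E)$, the set $B$, the index of $E$, and the global average type of $U$;
* for each instance of (M6), the operation, the indices of the lower-tier constituents, and, for each coded constituent, the formula $\varphi$ and the indices of the relations $\psi(M_j,I)$.

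For a fixed small $B$, the global average types of ultrafilters on $B$ are invariant over a fixed small elementary submodel containing the entries of $B$. By Fact 2.2 there are at most $2^{|B|+|T|}\le\lambda$ of them. Thus a record consists of fewer than $\lambda$ items from a fixed set of size $\lambda$. So there are at most $\lambda^{<\lambda}=\lambda$ records.

Suppose $d$ and $d^*$ have the same record, with relations $X_\xi$ and $X^*_\xi$. Then the identity maps on the sets $A_j$ and the pairs $(X_\xi,X^*_\xi)$ form a matching of the chain with itself:

* (M1), (M2) and (M6) follow from the equality of the records.
* (M3), (M5) and (M7) concern each side separately.
* (M4) holds because the property that $(B,U,E)$ is a cover depends on $U$ only through its global average type. Indeed, the sets tested against $U$ in (C1) and (C2) are traces on $B$ of $\mathfrak C$-definable sets.

By Theorem 6.2, some $g$ realizes this matching below $\gamma$. It maps $\psi(M_j,d)$ onto $\psi(M_j,d^*)$ for all $\psi$ and $j$, and $d,d^*$ have the same type over $\emptyset$. So $g\cup\{d\mapsto d^*\}$ is elementary, and it extends to a member of $G_\gamma$. ∎

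**Corollary 7.2.** *A generic chain of length $\gamma<\lambda$ can be continued to a generic chain of length $\gamma+1$ whose last model contains any prescribed set of cardinality at most $\lambda$.*

*Proof.* Start with a model containing $P_\gamma$ and the prescribed set. Build an increasing continuous sequence of $\lambda$ models. At each step, for every small subset $A$ of the current model, add representatives of all orbits on small tuples of the pointwise stabilizer of $A$ in $G_\gamma$. By Proposition 7.1 this requires at most $\lambda$ elements. Let $M_\gamma$ be the union. Every small subset of $M_\gamma$ is contained in some stage, so Definition 4.1 holds at $\gamma$. ∎

**Proof of the Main Theorem.**

*Part 1.* By Corollary 7.2 there is a generic chain of length $\kappa$. Let $M$ be its union.

Let $\mathbf F$ consist of the continuous elementary chains $(N_i)_{i\le\alpha}$, $\alpha\le\kappa$, of models of $T$ of cardinality $\lambda$ such that $(N_{i+1})_{i<\alpha}$ is generic after an elementary embedding of $N_\alpha$ into $\mathfrak C$. By strong homogeneity, this does not depend on the embedding.

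The class $\mathbf F$ is closed under isomorphism and contains all one-term chains. It has the continuation property by Corollary 7.2. The limit clause holds because genericity is a condition imposed separately at each index. Finally, if $(N_i)_{i\le\kappa}\in\mathbf F$, then $N_\kappa=\bigcup_{i<\kappa}N_{i+1}\cong M$ by Theorem 6.2.

*Part 2.* We may take $\mathfrak C=N$. For $\beta<\lambda^+$, consider all choices of

* an increasing sequence $(\alpha_j)_{j<k}$ of ordinals below $\beta$, with $k<\lambda$, such that $(N_{\alpha_j})_{j<k}$ is generic; and
* a small set $A\subseteq N_\beta$.

There are at most $\lambda$ such choices. By Proposition 7.1 there is $F(\beta)<\lambda^+$ such that, for each choice, $N_{F(\beta)}$ contains representatives of all orbits on small tuples of the pointwise stabilizer of $A$ in the corresponding group $G_k$. Let $C_0$ be the club of limit ordinals closed under $F$.

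Let $(\alpha_k)_{k<\gamma}$, $\gamma\le\lambda$, be an increasing sequence of members of $C_0$ of cofinality $\lambda$. For $k<\gamma$ and small $A\subseteq N_{\alpha_k}$, there is $\beta<\alpha_k$ above all $\alpha_j$, $j<k$, with $A\subseteq N_\beta$. Since $F(\beta)<\alpha_k$, induction on $k$ shows that $(N_{\alpha_k})_{k<\gamma}$ is generic. Theorem 6.2 and the strong homogeneity of $N$ now give (a) for $C_0$.

Let $C\subseteq C_0$ be the club of limit points of $\{\alpha\in C_0:\operatorname{cf}\alpha=\lambda\}$. Then (a) holds for $C$. For $\delta\in C$, the model $N_\delta$ is the union of a generic chain of length $\operatorname{cf}\delta$. So (b) follows from Theorem 6.2.

*Part 3.* By Corollary 7.2 there is a generic chain $(M_0)$ of length one. By Lemma 4.2(1), $M_0$ is the saturated model of cardinality $\lambda$. Tuples in the same $G_1$-orbit have conjugate types over $M_0$, so Proposition 7.1 gives the bound. ∎
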